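\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Ill-posedness of the linearized Prandtl equation\\ around monotone shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Prandtl equation linearized around a steady shear flow $U(y)$ with a
critical point of finite order $m$. We show that the tangential frequency $k$ is amplified
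by a factor at least $\exp(c|k|^{2/(m+2)})$. This extends the theorem of G\'erard-Varet and
Dormy ($m=2$) to all orders, including the odd ones, for which $U$ may be strictly
increasing. For profiles with nonzero wall shear, a regular tail and finitely many critical
points, all of finite order, it follows that the equation is well-posed in Sobolev spaces if
and only if $U'$ has no zero.
\end{abstract}

\noindent\textbf{MSC Classification:} 35Q35, 76D10, 34E20, 34L15.

\section{Introduction}

The Cauchy theory of the two-dimensional Prandtl equation depends on the shape of the
tangential velocity. Under Oleinik's condition, which says that its normal derivative is
positive, the equation is locally well-posed for data of finite regularity
\cite{OS,AWXY,MW}. Without a structural condition, it is well-posed for data of Gevrey class
$2$ in the tangential variable \cite{DG}. The role of the shape can already be seen on the
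linearization around a shear flow $(U(y),0)$,
\begin{equation}\label{lin}
\partial_tu+U\partial_xu-U'\int_0^y\partial_xu\,dy'-\partial_y^2u=0,\qquad u|_{y=0}=0,
\qquad (x,y)\in\T\times\R_+ .
\end{equation}
We take $U$ independent of time, as in the frozen coefficient problem of \cite{GD,GN}.
It is a steady solution of the Prandtl equation with the force $-U''$. We always assume that
$U$ is real and smooth on $[0,+\infty[$, with
\[
U(0)=0,\qquad |U^{(j)}(y)|\leq C_j(1+y)^{-2}\quad(j\geq1).
\]
On the Fourier mode $e^{ikx}$, equation \eqref{lin} is generated by
\[
L_kf=f''-ikUf+ikU'\int_0^yf,\qquad D(L_k)=H^2\cap H^1_0(\R_+).
\]
By Hardy's inequality, $L_k$ is a bounded perturbation of the Dirichlet Laplacian.
For $n\geq1$ and $T>0$, we put $\CH^n=H^n\cap H_0^1(\R_+)$ and define the
\emph{amplification factor}
\[
K_{n,T}(k)=\sup_{0\leq t\leq T}\|e^{tL_k}\|_{\CH^n\to L^2}.
\]
We say that \eqref{lin} is \emph{well-posed in Sobolev spaces} if $K_{n,T}(k)$ is bounded by
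a polynomial in $|k|$ for some $n$ and $T$. Thus any finite loss of derivatives is allowed.
A critical point $a$ of $U$ has \emph{order} $m\geq2$ if $U^{(m)}(a)$ is the first derivative
of $U$ that does not vanish at $a$.

D.~G\'erard-Varet and E.~Dormy \cite{GD} proved that a critical point of order $2$ produces
growth rates of size $|k|^{1/2}$. This instability had been found formally in \cite{CHT}.
Their result was strengthened to non-existence of solutions in \cite{GN} and extended to
slowly decaying flows in \cite{LY}. F.~De Anna and J.~Kortum solved the underlying
differential equation explicitly \cite{DK1}. They then obtained non-existence in Gevrey class
$4$ around solutions of the heat equation that are initially quadratic near the critical
point \cite{DK2}. All these works need a non-degenerate critical point, hence a non-monotone
flow. S.-Y.~Zhu and Y.-G.~Wang \cite{ZW} pointed out that degenerate critical points are not
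covered. They proved Sobolev well-posedness of the unforced nonlinear equation for a class
of increasing data with a critical point of order $3$. In their setting, diffusion removes
the critical point as soon as $t>0$.

The purpose of this paper is to decide what happens when a degenerate critical point persists.
We show that it makes \eqref{lin} ill-posed, even if the flow is monotone.

\begin{theorem}\label{main}
Let $a>0$ be a critical point of $U$ of order $m\geq2$, such that $U(y)\neq U(a)$ for all
$a<y\leq+\infty$. Then, for all $n\geq1$ and $T>0$,
\begin{equation}\label{growth}
\liminf_{|k|\to+\infty}\,|k|^{-\frac{2}{m+2}}\log K_{n,T}(k)>0 .
\end{equation}
The same holds for $a=0$ if $m\geq3$.
\end{theorem}

For instance, $U(y)=1-(1+y^2)e^{-y}$ is analytic and strictly increasing, with
$U'=(1-y)^2e^{-y}$. Theorem \ref{main} gives an amplification $\exp(c|k|^{2/5})$ around it.

The main point is the case of odd $m$. The proof reduces to a spectral problem for a third
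order differential equation with potential $i\xi^m$. When $m$ is even, one analytic dilation
makes this problem real, as in \cite{GD} for $m=2$, and an unstable eigenvalue comes from a
change of sign. When $m$ is odd, the two half-lines need different dilations and the matching
condition is complex. We solve it by controlling the arguments of its terms.

\begin{remark}
Theorem \ref{main} concerns the linearization around a steady flow, so it does not conflict
with \cite{ZW}. It shows that the linear theory breaks down if the critical point of
\cite{ZW} is held in place by a force. We do not prove that the exponent $2/(m+2)$ is
optimal, and we do not treat critical points of infinite order.
\end{remark}

Together with a classical energy estimate, Theorem \ref{main} shows that Oleinik's condition
is the exact criterion for \eqref{lin}.

\begin{theorem}\label{crit}
Assume that $U'(0)\neq0$ and that $U$ has finitely many critical points, all of finite order.
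Assume also that $U''/U'$, $U'''/U'$ and $y(U'''/U')'$ are bounded for large $y$.
Then \eqref{lin} is well-posed in Sobolev spaces if and only if $U'$ has no zero.
\end{theorem}

The growth \eqref{growth} also prevents the existence of solutions. By a \emph{weak solution}
we mean a distributional solution $u\in L^\infty(0,T;L^2)$ of the initial value problem, with
$\partial_yu\in L^2$ and $u|_{y=0}=0$.

\begin{corollary}\label{nonex}
Under the assumptions of Theorem \ref{main}, there is a real initial datum $u_0$ whose
Fourier coefficients satisfy
\[
\sup_k\,e^{|k|^{1/g}}\|\hat u_0(k)\|_{\CH^n}<+\infty\qquad\text{for all } n\geq1,\ g>\frac{m+2}2,
\]
and for which \eqref{lin} has no weak solution on any interval $[0,T]$.
\end{corollary}

Section \ref{s2} contains the proof of Theorem \ref{main}. Theorem \ref{crit} and Corollary
\ref{nonex} are proved in Section \ref{s3}.

\section{Instability near a critical point}\label{s2}

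We put
\[
N=m+2,\qquad \phi=\pi/N .
\]
The stream function $v=\int_0^yf$ of a solution of $L_kf=\lambda f$ satisfies the first of
the two equations
\begin{equation}\label{ode}
v'''=Qv'-Q'v,\qquad\qquad w'''=Qw'+2Q'w,
\end{equation}
with $Q=\lambda+ikU$. The second equation is the adjoint of the first. For solutions of
\eqref{ode}, the bracket
\[
[w,v]=wv''-w'v'+(w''-Qw)v
\]
is constant. Both equations have the form $Y'''=QY'+bQ'Y$, with $b=-1$ or $b=2$. If $Y(z)$ is
a solution for $Q(z)$, then $Y(\ell z)$ is a solution for $\ell^2Q(\ell z)$.

\subsection{Asymptotics of the recessive solutions}

Let $Q=\sigma+z^m$. We use the following classical theorem \cite[Theorem 12.3]{Was}. Consider
a system $Z'=\zeta^q\mathcal A(\zeta)Z$, where $\mathcal A$ is holomorphic at infinity and
$\mathcal A(\infty)$ has distinct eigenvalues. In each open sector of opening $\pi/(q+1)$,
its formal fundamental matrix is the asymptotic expansion of a true one.

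We apply it with $\zeta=z^{1/2}$, $Z=(Y,z^{-m/2}Y',z^{-m}Y'')$ and $q=m+1$. The eigenvalues
are $0,\pm2$. On the positive axis there is only one exponentially decaying solution, up to a
factor. So the solutions obtained in all the sectors containing this axis agree. For
$m\geq3$ we get a \emph{recessive} solution
\begin{equation}\label{asym}
Y(z,\sigma)\sim z^{(2b-3)m/4}\exp\Big(-\frac2Nz^{N/2}\Big)
\Big(1+\sum_{j\geq1}c_j(\sigma)z^{-j/2}\Big),\qquad|\arg z|<2\phi ,
\end{equation}
and this expansion can be differentiated. For $m=2$ there is an extra factor $z^{-\sigma/2}$.
The formal diagonalization is polynomial in $\sigma$. After it, $Y$ is given on the positive
axis by a Volterra equation whose iteration converges uniformly for bounded $\sigma$. Hence
$Y$ is entire in $(z,\sigma)$, and on that axis \eqref{asym} is locally uniform in $\sigma$.
By uniqueness, $Y$ is real for real arguments. We write $v(z,\sigma)$ for this solution when
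$b=-1$, and $w(z,\sigma)$ when $b=2$.

Inserting \eqref{asym} in the equation, we find for $m\geq3$ that both $-Y'/Y$ and $-Y''/Y'$
have the form
\begin{equation}\label{logder}
z^{m/2}+c\,z^{-1}+\frac\sigma2z^{-m/2}+o(z^{-m/2}),\qquad c\in\R,\quad z\to+\infty .
\end{equation}
We also need a WKB estimate that is uniform with respect to $Q$.

\begin{lemma}\label{wkb}
There are $\eta_0,C>0$ with the following property. Let $Q$ be of class $C^1$ on
$I=[\xi_0,\xi_1]$ or $I=[\xi_0,+\infty[$, with
\[
|\arg Q|\leq2\pi/3,\qquad\inf|Q|>0,\qquad|Q'|\leq\eta|Q|^{3/2},\qquad\eta\leq\eta_0 ,
\]
and let $\nu=Q^{1/2}$. Then each equation in \eqref{ode} has a solution $Y$ without zeros
such that
\begin{equation}\label{cone}
|Y'/Y+\nu|\leq C\eta|\nu|,\qquad|Y''/Y-\nu^2|\leq C\eta|\nu|^2\qquad\text{on }I .
\end{equation}
It can be chosen holomorphic in any parameter on which $Q$ depends holomorphically.
If $I$ is unbounded, it is proportional to every solution for which $Y'/Y\sim-\nu$ and
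$Y''/Y\sim\nu^2$ at infinity, and to every other solution satisfying \eqref{cone}.
\end{lemma}

\begin{proof}
The vector $X=(\nu^{-2}Y''+\nu^{-1}Y',\ Y-\nu^{-2}Y'',\ \nu^{-2}Y''-\nu^{-1}Y')$ satisfies
\begin{equation}\label{diag}
X'=\operatorname{diag}(\nu,0,-\nu)X+\mathcal RX,\qquad
\|\mathcal R\|\leq C|Q'/Q|\leq2C\eta\Re\nu .
\end{equation}
Hence $\zeta=(X_1,X_2)/X_3$ solves $\zeta'=\operatorname{diag}(2\nu,\nu)\zeta+P(\zeta)$, where
$P$ is a quadratic polynomial with coefficients $\mathcal O(\eta\Re\nu)$. Let $\eta_0$ be
small. As $\xi$ decreases, the unit ball and a ball of radius $\mathcal O(\eta)$ are
invariant, and two solutions in the unit ball approach each other at rate at least
$\frac12\Re\nu$. Starting from $\zeta(\xi_1)=0$ gives \eqref{cone} on a bounded interval. The
contraction gives convergence as $\xi_1\to+\infty$, and uniqueness among the solutions that
lie in the unit ball near infinity.
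\end{proof}

We now introduce the boundary values
\[
G(\sigma)=\int_0^{+\infty}mz^{m-1}w\,dz,\qquad H(\sigma)=\frac{G(\sigma)}{w(0,\sigma)},\qquad
M(\sigma)=-\frac{w'(0,\sigma)}{w(0,\sigma)},
\]
\[
A(\tau)=-\frac{v'(0,\tau)}{v(0,\tau)},\qquad B(\tau)=-\frac{v''(0,\tau)}{v'(0,\tau)} .
\]
Integrating \eqref{ode} gives
\begin{equation}\label{first}
w''=Qw-\int_z^{+\infty}Q'w,\qquad v''=Qv+2\int_z^{+\infty}Q'v .
\end{equation}
In particular $w''(0)/w(0)=\sigma-H$. For large $\sigma$ with $|\arg\sigma|\leq2\pi/3$, Lemma
\ref{wkb} applies on $[0,+\infty[$ with $\eta=\mathcal O(|\sigma|^{-N/2m})$. So $w$ has no
zero there, and uniformly in this sector
\begin{equation}\label{large}
A(\sigma),\ B(\sigma),\ M(\sigma)\sim\sigma^{1/2},\qquad H(\sigma)\sim m!\,\sigma^{-m/2}.
\end{equation}
For $H$, use the change of variable $z=|\sigma|^{-1/2}z'$ and dominated convergence.

\subsection{The spectral condition}

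We use the analytic dilations which reduce complex anharmonic oscillators to real ones, see
for instance \cite[Section 2.1]{Hen}. Let $\ell=1$ if $m$ is even and $\ell=e^{i\phi}$ if $m$
is odd, and put
\[
\tau=\ell^2\sigma,\qquad v_-(z,\sigma)=v(-z/\ell,\tau).
\]
Since $\ell^N=(-1)^m$, the function $v_-$ solves the first equation of \eqref{ode} with
$Q=\sigma+z^m$. The dilation $z=e^{i\phi/2}\xi$ changes this potential into
\[
\Lambda+i\xi^m,\qquad\Lambda=e^{i\phi}\sigma .
\]
By \eqref{asym}, $w$ is recessive as $\xi\to+\infty$ and $v_-$ is recessive as
$\xi\to-\infty$ along the real axis. Their bracket is an entire function of $\sigma$. Where
$A$ and $B$ are defined, it equals $v(0,\tau)D(\sigma)$, with
\begin{equation}\label{D}
D(\sigma)=\ell^{-2}A(\tau)B(\tau)\,w(0,\sigma)-\ell^{-1}A(\tau)\,w'(0,\sigma)-G(\sigma).
\end{equation}
By \eqref{large}, $D(\sigma)\sim2\sigma w(0,\sigma)$ as $\sigma\to+\infty$, so $D$ does not
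vanish identically.

\begin{proposition}\label{zero}
For every $m\geq2$, the function $[w,v_-]$ has a zero $\sigma$ with $\Re(e^{i\phi}\sigma)>0$.
\end{proposition}

The moments $J(s)=\int_0^{+\infty}z^{s-1}w\,dz$ will be used several times. We have
$G=mJ(m)$, and $sJ(s)\to w(0)$ as $s\to0^+$. Multiplying the equation of $w$ by $z^{s+2}$ and
integrating, we get
\begin{equation}\label{rec}
s(s+1)J(s)=\sigma J(s+2)+\frac{s+2-m}{s+2}\,J(s+N),\qquad s>0 .
\end{equation}
Let $\sigma\geq0$. Since $w>0$ for large $z$, we have $J(s)>0$ for large $s$. By \eqref{rec},
this extends to all $s>m-2$. Thus
\begin{equation}\label{Gpos}
G(\sigma)>0\qquad(\sigma\geq0).
\end{equation}
At $\sigma=0$, letting $s\to0$ in \eqref{rec} and integrating \eqref{first} give
\begin{equation}\label{at0}
w(0,0)=-\frac{m-2}2J(N),\qquad w'(0,0)=(m-1)J(m+1).
\end{equation}
For $\tau\geq0$, the functions $v,-v',v''$ are positive for large $z$. By \eqref{ode}, they
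increase as $z$ decreases to $0$. With \eqref{first} this gives
\begin{equation}\label{ABpos}
A(\tau)>0,\qquad B(\tau)>0,\qquad A(\tau)B(\tau)>\tau\qquad(\tau\geq0).
\end{equation}
If $m$ is even, then $D$ is real and continuous on $[0,+\infty[$, with $D(0)<0$, and $D>0$
for large $\sigma$. This proves Proposition \ref{zero} for even $m$. The next three
subsections deal with odd $m$.

\subsection{Estimates on the imaginary parts}

In this subsection $m\geq3$, and a dot denotes $-d/dz$. The identities below are third order
versions of Hille's Green transform \cite{Hil}.

\begin{lemma}\label{right}
Let $\Re\sigma\geq0$ and $\Im\sigma>0$. Then $w$ has no zero on $[0,+\infty[$, its argument
is strictly decreasing, and
\begin{equation}\label{argM}
0<\arg M<\arg(\sigma-H)<\pi .
\end{equation}
\end{lemma}

\begin{proof}
Put $w_1=\dot w$, $w_2=\ddot w$, $F=\Im(\bar ww_1)$ and $E=\Im(\bar w_1w_2)$. Then
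$\dot F=\Im(\bar ww_2)$. From $\dot w_2=Qw_1-2Q'w$ we get
\[
\dot E=\Im\sigma\,|w_1|^2+2Q'F,\qquad
\ddot F=E+F\Re Q+\tfrac12\Im\sigma\,(|w|^2)^{\displaystyle\cdot}.
\]
By \eqref{logder}, $F>0$ for large $z$. If $F\geq0$ on $[z_0,+\infty[$, integrating these
equations from infinity shows that $E$, $\dot F$ and $F$ are positive at $z_0$. Hence they are
positive on $[0,+\infty[$. So $w_1/w$, $w_2/w_1$ and their product $w_2/w$ all have positive
imaginary part, which gives the statement.
\end{proof}

Since $\Im(\sigma-H)>0$ above the positive axis, every pole of $H$ on that axis is simple and
has a positive residue. By \eqref{Gpos}, $H$ does not vanish there, so it has at most one
such pole. By \eqref{at0} and \eqref{large}, $w(0,\sigma)$ changes sign. Therefore
\emph{$w(0,\cdot)$ has exactly one zero $\sigma_0$ in $[0,+\infty[$, and $\sigma_0>0$}.
On $[0,\sigma_0[$ we have $\sigma-H>0$, so $M\geq0$ by passing to the limit in \eqref{argM}.
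Thus
\begin{equation}\label{signs}
w(0,\sigma)\leq0\leq w'(0,\sigma)\qquad(0\leq\sigma\leq\sigma_0).
\end{equation}

For $v$ we have to go beyond the right half-plane.

\begin{lemma}\label{left}
Let $0<\arg\tau\leq2\pi/3$. Then $A(\tau)$ and $B(\tau)$ are finite and have positive
imaginary part. If moreover $\Re\tau\geq0$, then $\arg A+\arg B<\pi$.
\end{lemma}

\begin{proof}
Let $Q=\tau+z^m$, $t=\Im\tau$, $v_1=\dot v$ and $v_2=\ddot v$. Then $\dot v_2=Qv_1+Q'v$ and
$\ddot v_2=Qv_2-Q''v$. The functions $F=\Im(\bar vv_1)$, $E=\Im(\bar v_1v_2)$ and
$S=\Im(\bar v_2\dot v_2)$ satisfy
\begin{gather*}
\ddot F=E+F\Re Q+\tfrac t2(|v|^2)^{\displaystyle\cdot},\qquad
\ddot E=S+E\Re Q+Q''F+\tfrac t2(|v_1|^2)^{\displaystyle\cdot},\\
\dot S=t|v_2|^2+Q''\dot F .
\end{gather*}
Fix $z_0\geq0$ and write $d=z-z_0$. Integration by parts gives
\begin{align}
F(z_0)&=\int_{z_0}^{+\infty}\Big(\frac t2|v|^2+dE+dF\Re Q\Big)dz,\label{Fint}\\
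E(z_0)&=\int_{z_0}^{+\infty}\Big(\frac t2\big(|v_1|^2+d^2|v_2|^2\big)+dE\Re Q
+\big(dQ''+(\tfrac12d^2Q'')'\big)F\Big)dz.\notag
\end{align}
By \eqref{logder}, $F$ and $E$ are positive for large $z$. Suppose that they are nonnegative
on $[z_0,+\infty[$. Since $\Re Q\geq-t/\sqrt3$ and $Q'',Q'''\geq0$, we get
\[
E(z_0)\geq t\int_{z_0}^{+\infty}\Big(\frac12|v_1|^2+\frac{d^2}2|v_2|^2
-\frac d{\sqrt3}|v_1||v_2|\Big)dz>0 .
\]
The same bound holds at every point to the right of $z_0$. We insert it in \eqref{Fint} and
exchange the integrations. This gives
\begin{align*}
\frac{F(z_0)}t&\geq\int_{z_0}^{+\infty}\Big(\frac{|v|^2}2+\frac{d^2}4|v_1|^2
+\frac{d^4}{24}|v_2|^2-\frac d{\sqrt3}|v||v_1|-\frac{d^3}{6\sqrt3}|v_1||v_2|\Big)dz\\
&=\int_{z_0}^{+\infty}\Big(\frac12\Big(|v|-\frac d{\sqrt3}|v_1|\Big)^2
+\frac{d^2}{24}\Big(d|v_2|-\frac2{\sqrt3}|v_1|\Big)^2+\frac{d^2}{36}|v_1|^2\Big)dz>0 .
\end{align*}
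Hence $F$ and $E$ are positive on $[0,+\infty[$, which is the first statement. If
$\Re\tau\geq0$, the equation for $\ddot F$ also gives $\dot F(0)>0$, that is $\Im(AB)>0$.
\end{proof}

\subsection{Estimate on the argument of $H$}

From now on $m$ is odd. We put
\[
\theta_*=4\phi/3\quad(m=3),\qquad\qquad\theta_*=\phi\quad(m\geq5).
\]
In both cases
\begin{equation}\label{angles}
\theta_*+\phi<\pi/2,\qquad\theta_*+2\phi\leq2\pi/3 .
\end{equation}

\begin{lemma}\label{argH}
The function $H$ has no zero and no pole in the sector $0<\arg\sigma\leq\theta_*$. Let
$\Theta$ be the continuous determination of $-\arg H$ in this sector which tends to $0$ on
$]\sigma_0,+\infty[$. Then $\Theta>2\phi$ on the ray $\arg\sigma=\theta_*$.
\end{lemma}

There is no pole by Lemma \ref{right}. For the rest we use two different arguments.

\begin{proof}[Proof for $m=3$]
Let $\sigma=\rho e^{2i\phi}$ with $\rho>0$, and put $W(r)=w(e^{-i\phi}r,\sigma)$. This function
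solves the second equation of \eqref{ode} with the real potential $Q=-V$, where $V=r^3-\rho$.
It follows by differentiation that $f=\Im(\bar WW')$ solves the first one. So $u=f'$ satisfies
$u''+Vu=3r^2f$. We divide by $r^2$ and differentiate. For $\psi=u'-2u/r$, this gives
\begin{equation}\label{psi}
\psi''+(V-4r^{-2})\psi=4u/r^3 .
\end{equation}
A direct computation from \eqref{psi} and $u'=\psi+2u/r$ shows that
\[
\CE=r^2\psi'^2+2r\psi\psi'+(r^2V-5)\psi^2-8u\psi/r
\quad\text{satisfies}\quad
\CE'=4r\psi'^2+3r^4\psi^2 .
\]
The exponential in \eqref{asym} has modulus $1$ on the ray $\arg z=-\phi$. Hence $f$ has a
differentiable expansion in powers of $r^{-1/2}$, with leading term $r^3$. Then $u\sim3r^2$,
and \eqref{psi} forces $\psi\sim12r^{-4}$. So $\CE\to0$ at infinity, and $\CE$ is negative and
nondecreasing on $]0,+\infty[$.

At a zero of $\psi$ we would have $\CE\geq0$. Thus $\psi>0$, and $u(0)\leq0$ because
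$r\psi\to-2u(0)$ as $r\to0$. If $u(0)=0$, then $\psi$ is smooth at $0$ with $\psi(0)=-u'(0)$,
and $\CE\to3u'(0)^2\geq0$, which is impossible. We conclude that
\[
0>u(0)=\Im(\bar WW'')(0)=-|w(0,\sigma)|^2\,\Im(e^{-2i\phi}H).
\]
Since $5\phi=\pi$, this says that $g(\sigma)=\sigma^{3/2}H(\sigma)$ has negative imaginary
part on the ray $\arg\sigma=2\phi$.

The function $g$ is holomorphic in the sector $0<\arg\sigma<2\phi$. It is real on the positive
axis, where its only pole $\sigma_0$ is simple with positive residue. It tends to $0$ at the
origin and to $6$ at infinity. By the maximum principle, $\Im g<0$ in the sector. Hence $H$
has no zero there, and $\Theta=\frac32\arg\sigma-\arg g>\frac32\arg\sigma$.
\end{proof}

\begin{proof}[Proof for $m\geq5$]
Let $\theta=\arg\sigma\in\,]0,\phi]$. By \eqref{asym}, $\arg w(z)\to0$ as $z\to+\infty$. The
mass of $z^{s-1}|w|$ moves to infinity with $s$, so $\arg J(s)\to0$ as $s\to+\infty$. Both
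limits are locally uniform in $\sigma$. We show that $sJ(s)$ does not vanish for $s\geq0$,
and we estimate its continuous argument $\vartheta(s)$, normalized by $\vartheta(+\infty)=0$.

\smallskip\noindent\emph{Step 1.} For $s>m-2$ we claim that $J(s)\neq0$ and
\begin{equation}\label{steps}
\vartheta(s+N)<\vartheta(s)<\vartheta(s+2)+\theta .
\end{equation}
By \eqref{rec}, $J(s)$ is a combination of $\sigma J(s+2)$ and $J(s+N)$ with positive
coefficients. So it is enough to show that the angle
$\omega(s)=\vartheta(s+2)+\theta-\vartheta(s+N)$ lies in $]0,\pi[$. This holds for large $s$,
since $\omega(s)\to\theta$. If \eqref{steps} holds on $[s+2,+\infty[$, then
\begin{align*}
\vartheta(s+2)&>\vartheta(s+N+2)>\vartheta(s+N)-\theta,\\
\vartheta(s+2)&<\vartheta(s+2N)+(N-1)\theta<\vartheta(s+N)+(N-1)\theta .
\end{align*}
Hence $0<\omega(s)<N\theta\leq\pi$. The claim follows by downward induction on intervals of
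length $2$.

\smallskip\noindent\emph{Step 2.} Let $0\leq s\leq m-2$, and choose the integer $j\geq1$ such
that $s_*=s+2j\in\,]m-2,m]$. Iterating \eqref{rec}, we get
\[
sJ(s)=e\,\sigma^jJ(s_*)-\sum_{l=0}^{j-1}e_l\,\sigma^lJ(s+2l+N),\qquad e>0,\quad e_l\geq0,
\]
with $e_0>0$ unless $s=m-2$. By \eqref{steps},
\begin{align*}
\vartheta(s+2l+N)&<\vartheta(s_*+N)+(j-l)\theta<\vartheta(s_*)+(j-l)\theta,\\
\vartheta(s_*)&<\vartheta(s+2l+2N)+(N+l-j)\theta<\vartheta(s+2l+N)+(N+l-j)\theta .
\end{align*}
So each quotient $\sigma^lJ(s+2l+N)/(\sigma^jJ(s_*))$ has argument in $]-N\theta,0[$, and lies
in the lower half-plane. Therefore $sJ(s)/(\sigma^jJ(s_*))$ is positive for $s=m-2$ and has
positive imaginary part for $s<m-2$. In particular $sJ(s)\neq0$ and
$\vartheta(m-2)=\vartheta(m)+\theta$. The last identity makes $\vartheta(s_*)+j\theta$
continuous in $s$, so $0<\vartheta(s)-\vartheta(s_*)-j\theta<\pi$ for $s<m-2$. At $s=0$ we
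obtain
\begin{equation}\label{gain}
\vartheta(0)>\vartheta(m-1)+\frac{m-1}2\,\theta .
\end{equation}

\smallskip\noindent\emph{Step 3.} We show that $\vartheta$ is nonincreasing. Let $\Delta$ be
the value at $z=0$ of the continuous argument of $w(z)$ which vanishes at infinity. The
numbers $\Delta$ and $\vartheta(0)$ are congruent modulo $2\pi$. They depend continuously on
$\sigma$ in the sector, up to the large positive values of $\sigma$, where $w>0$ and both
vanish. Hence $\Delta=\vartheta(0)$.

We use Descartes' rule of signs \cite[Part V, Chapter 1]{PS}: if a real function $h\not\equiv0$
changes sign $p$ times on $]0,+\infty[$, then $\int_0^{+\infty}z^{s-1}h\,dz$ has at most $p$
real zeros in its interval of convergence. Suppose that $\vartheta(s_1)<\vartheta(s_2)$ with
$s_1<s_2$. Choose $\vartheta_0\notin\{0,\Delta\}$ strictly between these values, and let
$h=\Im(e^{-i\vartheta_0}w)$. By Lemma \ref{right}, $\arg w$ decreases from $\Delta$ to $0$. So
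$p$ is the number of points of $\vartheta_0+\pi\mathbb Z$ in $]0,\Delta[$. The function
$\vartheta$ goes from $\Delta$ to $0$ and takes each of these $p$ values. It takes the value
$\vartheta_0$ at least three times if $\vartheta_0\in\,]0,\Delta[$, and at least once
otherwise. Thus $\Im(e^{-i\vartheta_0}J(s))$ has more than $p$ zeros, a contradiction.

\smallskip
Since $H=mJ(m)/w(0)$, the function $H$ has no zero, and $\Theta=\vartheta(0)-\vartheta(m)$.
By \eqref{gain} and Step 3, $\Theta>\frac{m-1}2\theta\geq2\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{zero} for odd $m$}

For large $R$, let $\Omega$ be the intersection of the disc $|\sigma|<R$ with
\[
\{-2\phi<\arg\sigma<0\}\ \cup\ ]\sigma_0,+\infty[\ \cup\
\{0<\arg\sigma<\theta_*,\ \Theta(\sigma)<2\phi\}.
\]
This set is open. By \eqref{angles}, we have $\Re(e^{i\phi}\sigma)>0$ and
$0<\arg\tau<2\pi/3$ in $\Omega$. For $0\leq\kappa\leq1$, put
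\[
A_\kappa=(1-\kappa)A+\kappa\tau^{1/2},\qquad B_\kappa=(1-\kappa)B+\kappa\tau^{1/2},
\]
and define $D_\kappa$ by \eqref{D} with $A_\kappa,B_\kappa$ in place of $A,B$. This function is
holomorphic in $\Omega$ and continuous in $(\kappa,\sigma)\in[0,1]\times\overline\Omega$. When
$\Im\tau>0$, the arguments $\alpha$ and $\beta$ of $A_\kappa$ and $B_\kappa$ lie in $]0,\pi[$
by Lemma \ref{left}. Where $w(0,\sigma)\neq0$, we have
\begin{equation}\label{three}
D_\kappa/w(0,\sigma)=e^{-2i\phi}A_\kappa B_\kappa+e^{-i\phi}A_\kappa M-H .
\end{equation}

We claim that $D_\kappa\neq0$ on $\partial\Omega$. We use that a sum of complex numbers, not
all zero, does not vanish if their arguments can be chosen to differ pairwise by less than
$\pi$. By Lemma \ref{argH}, the boundary is contained in the union of four pieces.

\smallskip\noindent\emph{The arc $|\sigma|=R$.} By \eqref{large}, the right-hand side of
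\eqref{three} is equivalent to $2\sigma$.

\smallskip\noindent\emph{The ray $\arg\sigma=-2\phi$.} Here $\tau>0$. By \eqref{ABpos} and the
inequality between arithmetic and geometric means, $A_\kappa B_\kappa\geq\tau$. We write
\eqref{three} as
\[
e^{-2i\phi}(A_\kappa B_\kappa-\tau)+e^{-i\phi}A_\kappa M+(\sigma-H).
\]
By Lemma \ref{right} applied to $\bar\sigma$, the three terms have arguments $-2\phi$,
$-\phi-\gamma$ and $-\delta$, with $0<\gamma<\delta<\pi$. These differ by less than $\pi$.

\smallskip\noindent\emph{The segment $[0,\sigma_0]$.} By \eqref{signs},
\[
-D_\kappa=|w(0)|\,e^{-2i\phi}A_\kappa B_\kappa+|w'(0)|\,e^{-i\phi}A_\kappa+G .
\]
The arguments are $\alpha+\beta-2\phi$, $\alpha-\phi$ and $0$. For $\sigma>0$ we have
$\arg\tau=2\phi<\pi/2$, so $\alpha\leq\max(\arg A,\phi)$ and $\beta\leq\max(\arg B,\phi)$.
Then $\alpha+\beta<\pi+\phi$ by Lemma \ref{left}. For $\sigma=0$ we can take
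$\alpha=\beta=0$. In both cases the arguments differ by less than $\pi$.

\smallskip\noindent\emph{The set $\Theta=2\phi$.} Here $-H$ has argument
$\pi-2\phi>\arg\sigma$. Hence $\arg(\sigma-H)<\pi-2\phi$, and $\gamma=\arg M$ lies in
$]0,\pi-2\phi[$ by \eqref{argM}. The terms of \eqref{three} have arguments
$\alpha+\beta-2\phi$, $\alpha+\gamma-\phi$ and $\pi-2\phi$. Their differences are
\[
\pi-\alpha-\beta,\qquad\pi-\phi-\alpha-\gamma,\qquad\phi+\gamma-\beta ,
\]
and they all lie in $]-\pi,\pi[$.

\smallskip
The claim is proved, so the number of zeros of $D_\kappa$ in $\Omega$ does not depend on
$\kappa$. The function $D_1=\sigma w(0)-\sigma^{1/2}w'(0)-G$ is real on $[\sigma_0,R]$. It is
negative at $\sigma_0$ by \eqref{signs}, and positive at $R$. So it has a zero in $\Omega$,
and so does $D_0=D$. \qed

\subsection{Proof of Theorem \ref{main}}

We build a quasimode with an exponentially small error and conclude by Duhamel's formula. This
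last step follows the scheme of \cite{GD}; exponentially small errors are also used in
\cite{DK2}.

Let first $a>0$, and put $c=U^{(m)}(a)/m!$. By complex conjugation
$K_{n,T}(-k)=K_{n,T}(k)$, so we may assume that $kc>0$. We set
\[
\eps=(kc)^{-1/N},\qquad y=a+\eps\xi,\qquad\lambda=-ikU(a)+\eps^{-2}\Lambda .
\]
In the variable $\xi$, the potential $\lambda+ikU$ becomes
\[
Q_\eps=\Lambda+iV_\eps,\qquad V_\eps(\xi)=\frac{U(a+\eps\xi)-U(a)}{c\,\eps^m},
\]
and $V_\eps\to\xi^m$ in $C^1_{\rm loc}$. Fix a small $\delta\in\,]0,a[$. By the assumptions on
$U$, for $\xi\geq-\delta/\eps$,
\begin{equation}\label{Veps}
|V_\eps|\geq C^{-1}\min(|\xi|,\eps^{-1})^m,\qquad|V_\eps'|\leq C\min(|\xi|,\eps^{-1})^{m-1}.
\end{equation}
Let $\Lambda_0=e^{i\phi}\sigma$, with $\sigma$ given by Proposition \ref{zero}. We let
$\Lambda$ vary in a closed disc centered at $\Lambda_0$ and contained in $\{\Re\Lambda>0\}$.

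\smallskip\noindent\emph{Matching.} For a fixed large $R$ and small $\eps$, Lemma \ref{wkb}
applies with $\eta=CR^{-N/2}$ on $[R,+\infty[$ and, after a reflection, on
$[-\delta/\eps,-R]$. On the first interval it gives a solution $w_\eps$ of the adjoint
equation, with $w_\eps(R)=1$. On the second it gives a solution $v_\eps$ of the first equation
of \eqref{ode}, with $v_\eps(-R)=1$. We extend both as solutions on $[-\delta/\eps,+\infty[$.

By \eqref{cone}, their Cauchy data at $\pm R$ are bounded. Any limit as $\eps\to0$ solves the
equation with potential $\Lambda+i\xi^m$ and satisfies \eqref{cone} on the corresponding
half-line. By the uniqueness in Lemma \ref{wkb}, $w_\eps$ and $v_\eps$ converge in
$C^2_{\rm loc}$, uniformly in $\Lambda$, to nonzero multiples of $w$ and $v_-$. By Hurwitz's
theorem, there are $\Lambda_\eps\to\Lambda_0$ such that $[w_\eps,v_\eps]=0$. We take
$\Lambda=\Lambda_\eps$ from now on.

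\smallskip\noindent\emph{Bounds on $v_\eps$.} Let $X$ be the vector in \eqref{diag} associated
with $v_\eps$. On $[R,+\infty[$, the estimate \eqref{cone} for $w_\eps$ gives
\[
0=[w_\eps,v_\eps]=\nu^2w_\eps\big(X_1+\mathcal O(\eta)|X|\big).
\]
Hence $|X_1|\leq|(X_2,X_3)|$ there, and \eqref{diag} yields
\[
|(X_2,X_3)|'\leq C|Q_\eps'/Q_\eps|\,|(X_2,X_3)| .
\]
By \eqref{Veps} and $U'\in L^1$, we have
$\int_R^{+\infty}|Q_\eps'/Q_\eps|\,d\xi\leq C\log(1/\eps)$. So $v_\eps$, $v_\eps'$ and
$v_\eps''$ are $\mathcal O(|k|^C)$ on $[-R,+\infty[$. For $\xi\leq-R$, \eqref{cone} gives
\[
|v_\eps(\xi)|\leq\exp\Big(-\frac12\int_\xi^{-R}\Re\nu\Big).
\]
By \eqref{Veps} and the equation, $v_\eps$ and each of its derivatives are therefore
$\mathcal O(e^{-c_1|k|^{1/2}})$ on $[-\delta/\eps,-\delta/2\eps]$, for some $c_1>0$.

\smallskip\noindent\emph{The quasimode.} Let $\chi$ be smooth, equal to $0$ near
$[0,a-\delta]$ and to $1$ on $[a-\delta/2,+\infty[$. Put
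\[
\Psi(y)=\chi(y)\,v_\eps\big((y-a)/\eps\big),\qquad f=\Psi' .
\]
Then
\[
-f''+(\lambda+ikU)f=ikU'\Psi+r,
\]
where $r$ is supported in $[a-\delta,a-\delta/2]$. The functions $\Psi$, $f$ and $f'$ are
bounded by a power of $|k|$, and $U'\in L^2$. We multiply by $e^{-\epsilon'y}\bar f$,
integrate, take the real part and let $\epsilon'\to0$. Since $\Re\lambda\geq1$, this shows
that $\|f\|_{H^1}$ is bounded by a power of $|k|$. The equation then bounds the higher
derivatives. Finally $v_\eps$ converges to a nonconstant function. Altogether, for large
$|k|$ and some $C_n>0$, $c_2>0$,
\[
(\lambda-L_k)f=r,\qquad\|f\|_{L^2}\geq1,\qquad\|f\|_{\CH^n}\leq|k|^{C_n},\qquad
\|r\|_{\CH^n}\leq e^{-c_2|k|^{1/2}} .
\]
Duhamel's formula $e^{\lambda T}f=e^{TL_k}f+\int_0^Te^{(T-t)L_k}e^{\lambda t}r\,dt$ gives
\[
1\leq K_{n,T}(k)\Big(|k|^{C_n}e^{-T\Re\lambda}+Te^{-c_2|k|^{1/2}}\Big).
\]
Since $\Re\lambda\sim|kc|^{2/N}\Re\Lambda_0$ and $2/N\leq1/2$, this proves \eqref{growth}.

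If $a=0$ and $m\geq3$, we take for $v_\eps$ the solution with Cauchy data $(0,0,1)$ at
$\xi=0$. Then $[w_\eps,v_\eps]=w_\eps(0)$, and the limit of this function vanishes at
$\Lambda_0=e^{i\phi}\sigma_0$. The argument above applies with $\chi=1$ and $r=0$. \qed

\section{Well-posedness criterion and non-existence}\label{s3}

\subsection{Profiles without critical points}

We prove Theorem \ref{crit}. If $U'$ has a zero, let $a>0$ be the largest one. Then $U$ is
strictly monotone on $[a,+\infty[$, so Theorem \ref{main} applies and \eqref{lin} is not
well-posed in Sobolev spaces.

Assume now that $U'$ has no zero, and put $q_1=U''/U'$ and $q_2=U'''/U'$. The functions $q_1$,
$q_2$ and $yq_2'$ are bounded on $\R_+$. We use the good unknown of \cite{AWXY,MW}.

Let $f\in L^2$, and let $u_1$ solve $\partial_tu_1=u_1''-ikUu_1$ with the Dirichlet condition
and initial value $f$. Then $\|u_1(t)\|_{L^2}\leq\|f\|_{L^2}$. We look for $e^{tL_k}f$ in the
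form $u_1+U'\varphi$, with $\varphi=\int_0^yh$. The equation becomes
\[
\partial_t\varphi=h'+2q_1h+q_2\varphi-ik\int_0^yUh+ik\int_0^yu_1 .
\]
It is satisfied if
\[
\partial_th=(h'+2q_1h)'+q_2h+q_2'\varphi-ikUh+iku_1,\qquad
(h'+2q_1h)|_{y=0}=0,\qquad h|_{t=0}=0 .
\]
By Hardy's inequality, $\|q_2'\varphi\|_{L^2}\leq C\|h\|_{L^2}$. So this parabolic problem has
a unique variational solution. The term $ikUh$ does not contribute to the energy, and we get
\[
\frac d{dt}\|h\|_{L^2}^2\leq C\|h\|_{L^2}^2+k^2\|f\|_{L^2}^2 ,
\]
with $C$ independent of $k$. Since $|\varphi|\leq y^{1/2}\|h\|_{L^2}$, the function
$u_1+U'\varphi$ is a variational solution of $\partial_tu=L_ku$, and it equals $e^{tL_k}f$ by
uniqueness. Therefore
\[
\|e^{tL_k}\|_{L^2\to L^2}\leq C(1+|k|)e^{Ct},
\]
which proves Theorem \ref{crit}. \qed

\subsection{Data without solutions}

We prove Corollary \ref{nonex}. We apply Theorem \ref{main} with $n=j$ and $T=1/j$, for each
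$j\geq1$. This gives an increasing sequence of integers $k_j\geq2$, times $t_j\leq1/j$, and
functions $f_j\in\bigcap_n\CH^n$ such that
\[
\|f_j\|_{\CH^j}=1,\qquad\|e^{t_jL_{k_j}}f_j\|_{L^2}\geq e^{2b_j},\qquad
b_j=\frac{k_j^{2/N}}{\log k_j}.
\]
For each $n$, the sequence $\|f_j\|_{\CH^n}$ is bounded. Hence
\[
u_0(x,y)=2\Re\sum_{j\geq1}e^{-b_j}e^{ik_jx}f_j(y)
\]
has the stated regularity. Suppose that $u$ is a weak solution on $[0,T]$ with this datum. By
uniqueness for each Fourier mode, its coefficient of index $k_j$ is
$e^{-b_j}e^{tL_{k_j}}f_j$. This coefficient is continuous in time, and its norm at $t=t_j$ is
at least $e^{b_j}$. Since $t_j\to0$ and $b_j\to+\infty$, this contradicts
$u\in L^\infty(0,T;L^2)$. \qed

\end{document}
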